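# Stable domination of measures over arbitrary bases, and Radon measures on Berkovich spaces over tame fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

### Known results

For invariant *types* in ACVF, generic stability, stable domination and orthogonality to the value group $\Gamma$ are equivalent [HHM]. Stable domination of an invariant type descends to any base over which the type is invariant. This was proved in [HHM] under an invariant extension hypothesis, which Simon and Vicaría removed [SV]. Hrushovski and Loeser [HL] identified Berkovich points with stably dominated types over spherically complete models with value group $\mathbb R$. See [CVY] for recent analogues over other henselian fields.

For *measures*, the best results I know are due to Onshuus and Vicaría [OV, Theorems 1.1 and 1.2]. Let $M$ be a **spherically complete model of ACVF**.

* An $M$-invariant measure $\mu$ is generically stable if and only if it is stably dominated over $M$, if and only if $\mu|M$ extends uniquely to $Me$ for every finite tuple $e$ from $\Gamma$.
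* If $\Gamma(M)=\mathbb R$ and $X$ is a **projective** variety over $M$, these measures on $X$ correspond bijectively to Radon probability measures on $X^{\rm an}$.

We extend the first theorem to every base set and every NIP metastable theory with distal $\Gamma$. We extend the second to all varieties, and to fields such as $\mathbb C((t))$.

### New results

A *stable map over $A$* is an $A$-definable map $h$ from a set $X$ to a stable, stably embedded set. For definable $Y\subseteq X$, let $\partial_hY$ be the union of the fibres of $h$ that meet both $Y$ and $X\setminus Y$. A measure $\mu$ on $X$ is *stably dominated over $A$* if $\inf_h\mu(\partial_hY)=0$ for every definable $Y$. This is equivalent to the definition in [OV]; see §2.

**Theorem A.** *Let $T$ be NIP and metastable over $\Gamma$. Let $A$ be any small set of imaginaries, and let $\mu$ be an $A$-invariant measure on an $A$-definable set $X$ in any sort. Consider the conditions:*

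1. *$\mu$ is generically stable.*
2. *$\mu$ is stably dominated over $A$.*
3. *For every formula $\phi(x,y)$ and $\varepsilon>0$, there is a single stable map $h$ over $A$ with $\mu(\partial_h\phi(X,c))<\varepsilon$ for all $c$.*
4. *$g_*\mu$ is smooth for every definable map $g:X\to\Gamma^{\rm eq}$.*

*Then $(2)\Leftrightarrow(3)\Leftrightarrow(4)\Rightarrow(1)$. All four are equivalent, for all $A$ and $\mu$, if and only if the structure induced on $\Gamma^{\rm eq}$ is distal.*

*If $\Gamma$ is an o-minimal group and $A$ is both a model and a metastability basis, it suffices in (4) to test $A$-definable maps.*

Thus all four conditions are equivalent over every base in ACVF. The same holds in separably closed valued fields of finite imperfection degree [HKR] and in existentially closed valued fields with a contractive derivation [Ri]. The last sentence of the theorem recovers [OV, Theorem 1.1].

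The main tool is a descent theorem for measures. Unlike descent for types, it needs a hypothesis.

**Theorem B.** *Let $T$ be NIP. Let $\mu$ be $A$-invariant and stably dominated over some $B\supseteq A$. If $\operatorname{tp}(B/\operatorname{acl}A)$ has a global $\operatorname{acl}(A)$-invariant extension, then $\mu$ is stably dominated over $A$. The extension hypothesis cannot be dropped.*

Next let $K$ be complete for a real valuation $v$, possibly trivial. Embed $K$ in a monster model of ACVF and embed $\mathbb R$ compatibly in its value group. Put $\mathbf K=K\cup\mathbb R$. Let $X$ be any separated $K$-scheme of finite type.

As in [HL, §14.1], $X^{\rm an}$ is the set of types $\operatorname{tp}(a/\mathbf K)$ on $X$ with $v(K(a)^\times)\subseteq\mathbb R$. Each $\mathbf K$-definable $Y\subseteq X$ gives a Borel set $Y^{\rm an}\subseteq X^{\rm an}$. The field $K$ is *tame* if it is perfect and all its finite extensions are tamely ramified.

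**Theorem C.**

* (a) *For each $\mathbf K$-invariant generically stable measure $\mu$ on $X$, there is a unique Radon probability measure $\mu^{\rm an}$ on $X^{\rm an}$ with $\mu^{\rm an}(Y^{\rm an})=\mu(Y)$ for all $\mathbf K$-definable $Y$. The map $\mu\mapsto\mu^{\rm an}$ is injective.*
* (b) *If $K$ is tame and spherically complete, this map is a bijection onto the Radon probability measures, for every $X$.*
* (c) *It is not surjective for $X=\mathbb A^1$ if $K$ is tame but not spherically complete. Nor is it surjective for $X=\mathbb A^1$ if $v(K^\times)\cong\mathbb Z$ and the residue characteristic is positive.*

Part (b) covers $k((t))$ for every field $k$ of characteristic zero, every perfect trivially valued field, and every spherically complete algebraically closed $K$. The last case, with $v(K^\times)=\mathbb R$ and $X$ projective, is [OV, Theorem 1.2].

Over $\mathbb C((t))$, measures are needed even to represent single points. The measure attached to the point $\sum_j t^{j+1/j}$ restricts over $\bar K$ to Haar measure on an infinite Galois orbit.

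Finally, Gannon and Ye asked whether every generically stable measure in ACVF is dominated by a collection of stably dominated types [GY, Question 1.1]. An answer in terms of stable domination is given in [OV]. We show that a single type suffices, for the domination relation of [GY] itself.

**Corollary D.** *Let $M$ be any model of ACVF, and let $\mu$ be an $M$-invariant generically stable measure on an $n$-dimensional $M$-variety. Then the generic type $\eta_n$ of $k^n$, where $k$ is the residue field, extension dominates $\mu$ over $M$.*

*That is, there is a measure $\lambda(z,x)$ over $M$ with $z$-marginal $\eta_n|M$ such that every global extension of $\lambda$ with $z$-marginal $\eta_n$ has $x$-marginal $\mu$.*

## 2. Conventions and quoted facts

Throughout, $T=T^{\rm eq}$ is complete and NIP, with monster model $\mathbb U$. "Definable" allows parameters. Measures are global Keisler probability measures unless stated otherwise. We identify them with regular Borel measures on type spaces.

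A definable set $D$ is *stable* if no formula $\psi(x,y)$ has the order property with $x$ ranging over $D$ and $y$ arbitrary. This is what is often called "stable and stably embedded". Stable sets are closed under finite products, finite unions, definable subsets and definable images.

Let $\mathrm{St}_A$ be the union of the $A$-definable stable sets, and put $\mathrm{St}_A(c)=\mathrm{St}_A\cap\operatorname{dcl}(Ac)$. The set $\mathrm{St}_A$ contains $A$, is definably closed, and equals $\mathrm{St}_{\operatorname{acl}A}$. By stable embeddedness [HHM, Chapter 3],
$$\operatorname{tp}(c/\mathrm{St}_A(c))\vdash\operatorname{tp}(c/\mathrm{St}_A).\tag{2.1}$$

The $\mathrm{St}_A$-definable subsets of an $A$-definable set $X$ are exactly the sets $h^{-1}(Z)$, with $h$ a stable map over $A$ and $Z$ definable. Indeed, given $\theta(x,d)$ with $d$ in an $A$-definable stable set $D$, let $h(x)$ be the code of $\theta(x,D)$.

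Say that $\mu$ is *approximated over* a set $B$, not necessarily small, if for every definable $Y$,
$$\mu(Y)=\sup\{\mu(Y'):Y'\subseteq Y\text{ is }B\text{-definable}\}.$$
This is equivalent to $\mu$ being the unique global extension of $\mu|B$ [Ke, Lemma 1.3].

The set $Y\setminus\partial_hY$ is the largest union of $h$-fibres inside $Y$. Hence $\mu$ is stably dominated over $A$ exactly when it is approximated over $\mathrm{St}_A$. This is the definition in [OV].

A measure is *smooth* if it is approximated over some small $B$; we then call it smooth over $B$. We use the same term for finite measures. The definition gives:

**(S)** Smoothness passes to finite sums, smaller measures, definable pushforwards and uniform limits. In particular, if $g(x)\in\{w_1(x),\dots,w_d(x)\}$ for all $x$ and each $(w_j)_*\mu$ is smooth, then $g_*\mu$ is smooth.

A measure is *generically stable* if it is definable and finitely satisfiable in some small model. We use the following standard facts; see [S1, Chapter 7] for background.

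**(F1)** Suppose $\mu$ is $A$-invariant, $b\equiv_Ab'$, and $\operatorname{tp}(b/A)$ has a global $A$-invariant extension. Then $\mu(\psi(x,b)\triangle\psi(x,b'))=0$ for every $\psi$ over $A$.

Indeed, NIP gives this for two terms of an $A$-indiscernible sequence, and $b,b'$ begin $A$-indiscernible sequences with a common tail. In particular, if $A$ is a model, every type in the support of $\mu$ is $A$-invariant.

**(F2)** An $A$-invariant generically stable measure is definable over, and finitely satisfiable in, every model containing $A$. It commutes with every invariant measure. It is the only $A$-invariant extension of its restriction to $A$ [HPS, Theorem 3.2 and Proposition 3.3].

**(F3)** An invariant measure on a stable set is generically stable. This follows from Keisler's decomposition of such a measure, formula by formula, into countably many definable types [Ke].

**(F4)** A type over $A$ that does not fork over $A$ extends to a global $A$-invariant measure [HP, Proposition 4.7].

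**(F5)** An NIP theory is distal if and only if all its generically stable measures are smooth. O-minimal theories are distal [S2].

## 3. Germs on invariant types

Simon and Vicaría [SV], correcting [HHM, Proposition 6.7], proved that in an NIP theory the germ on a *definable* type of a function into stable sets lies in the stable part. We need this for *invariant* types, where it is not clear in advance that the germ is an imaginary. The chain argument in the next lemma is modelled on the bounded stabilizing property used in those papers.

**Lemma 3.1.** *Let $(b_i)_{i\in\mathbb Q}$ be indiscernible over $Aa$, and let $f$ be an $A$-definable function with $e_i:=f(a,b_i)\in\mathrm{St}_{Ab_i}$. Put $B=A\cup\{b_i:i\in\mathbb Q\}$. Then*
$$e_0\in\operatorname{dcl}(B,e_{<0})\cap\operatorname{dcl}(B,e_{>0}).$$

*Proof.* We first show that $e_0\in\operatorname{dcl}(B,e_{\ne0})$. Suppose not. By indiscernibility, for every $a'\equiv_Ba$ and every $i$, some automorphism over $B$ moves $f(a',b_i)$ and fixes all $f(a',b_j)$ with $j\ne i$. Iterating, for each finite $J\subseteq\mathbb Q$ we obtain $a_J$ such that $f(a_J,b_i)=e_i$ exactly when $i\notin J$. This contradicts NIP for the formula $f(x,y)=z$.

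By indiscernibility, there are therefore $n\geq 1$ and an $A$-definable function $F$ with
$$e_i=F(b_L,e_L,b_i,b_R,e_R)$$
whenever $L<i<R$ and $L,R$ are increasing $n$-tuples of indices.

Choose such tuples $L<R_0<R_1<\dots<R_\omega$. Put $d_s=e_{R_s}$ and $B'=Be_L$. For $s<t\le\omega$ we have $d_s=G_{s,t}(d_t)$, where the $G_{s,t}$ are $B'$-definable functions belonging to one definable family. Also $d_\omega$ lies in a $B$-definable stable set $D$.

Suppose $e_0\notin\operatorname{dcl}(B,e_{<0})$. By indiscernibility, for each $s<\omega$ there is an automorphism $\sigma_s$ fixing $B'd_0\dots d_s$ and moving $d_{s+1}$. It moves every $d_t$ with $t>s$, since $d_{s+1}\in\operatorname{dcl}(B'd_t)$. Thus, for $s,t<\omega$,
$$G_{t,\omega}(\sigma_sd_\omega)=d_t\iff t\le s.$$
As all $\sigma_sd_\omega$ lie in $D$, this contradicts stability. Reversing the order gives the other inclusion. ∎

**Proposition 3.2.** *Let $q(y)$ be a global $A$-invariant type, let $b\models q|Aa$, and let $f$ be an $A$-definable function with $f(a,b)\in\mathrm{St}_{Ab}$. Then there is $u\in\mathrm{St}_A(a)$ such that:*

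* (i) *if $a'\equiv_{Au}a$, then $q\vdash f(a',y)=f(a,y)$;*
* (ii) *$f(a,b)$ is definable over $Au$ together with finitely many realizations of $q|A$.*

*Proof.* Let $P$ be the set of realizations of $\operatorname{tp}(a/A)$. On $P$, write $a'Ea''$ if $q\vdash f(a',y)=f(a'',y)$.

Apply Lemma 3.1 to a Morley sequence of $q$ over $Aa$. We obtain $m\ge1$ and $A$-definable functions $F^\pm$ with the following property. If $a'\in P$, the tuple $\bar b=(b_{-m},\dots,b_m)$ is a Morley sequence of $q$ over $Aa'$, and $e_i=f(a',b_i)$, then
$$e_0=F^-(\bar b,e_{-m},\dots,e_{-1})=F^+(\bar b,e_1,\dots,e_m).\tag{3.1}$$
Let $r(\bar y)=q^{\otimes2m}(y_1,\dots,y_{2m})$, and put $\bar f(x,\bar y)=(f(x,y_i))_{m<i\le2m}$.

*Step 1.* Suppose $a',a''\in P$ and $\bar b$ realizes both $r|Aa'$ and $r|Aa''$. We do not assume that it realizes $r|Aa'a''$. We claim that
$$a'Ea''\iff\bar f(a',\bar b)=\bar f(a'',\bar b).\tag{3.2}$$

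Continue $\bar b$ by a Morley sequence $(b_i)_{i>2m}$ of $q$ over $Aa'a''\bar b$. The whole sequence is Morley over $Aa'$ and also over $Aa''$. Let $I=\{i:f(a',b_i)=f(a'',b_i)\}$. For $i>2m$, we have $i\in I$ if and only if $a'Ea''$.

By (3.1), an index $i>m$ belongs to $I$ whenever its $m$ immediate predecessors do, and whenever its $m$ immediate successors do. So if $m+1,\dots,2m\in I$, then $2m+1\in I$. Conversely, if all $i>2m$ lie in $I$, downward induction gives $2m,\dots,m+1\in I$. This proves (3.2).

*Step 2: the germ is an imaginary.* Fix $\bar b\models r|Aa$ with $b_{2m}=b$, and let $\pi=\operatorname{tp}(a\bar b/A)$. By (3.2), $E$ is defined on $P^2$ by
$$\exists\bar y\,[\pi(x,\bar y)\wedge\pi(x',\bar y)\wedge\bar f(x,\bar y)=\bar f(x',\bar y)].$$
Its complement in $P^2$ is defined by the same condition with $\ne$. Both conditions are type-definable over $A$. By compactness, $E$ is the restriction to $P$ of an $A$-definable equivalence relation.

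Let $u\in\operatorname{dcl}(Aa)$ code the class of $a$. Then (i) holds. By (3.2), an automorphism over $A\bar b$ fixes $u$ if and only if it fixes $\bar f(a,\bar b)$. So these two are interdefinable over $A\bar b$. This gives (ii), and also $u\in\mathrm{St}_{A\bar b}$.

*Step 3: $u\in\mathrm{St}_A$.* Choose an $A$-definable family $Z(\bar y)$ with $Z(\bar b)$ stable and $u\in Z(\bar b)$. If $u'\equiv_Au$ and $\bar b'\models r|Au'$, then $Z(\bar b')$ is stable and contains $u'$.

Let $(\bar b_j)_{j<\omega}$ be a Morley sequence of $r$ over $A$. Suppose some $u'\equiv_Au$ lies in no $Z(\bar b_j)$. For each $i$, continue $\bar b_0,\dots,\bar b_i$ by a Morley sequence of $r$ over $Au'\bar b_{\le i}$. Conjugate the resulting sequence over $A$ back to $(\bar b_j)$. This gives $u_i\equiv_Au$ with
$$u_i\in Z(\bar b_j)\iff i<j.$$
But all the $u_i$ lie in the stable set $Z(\bar b')$, where $\bar b'\models r|A(u_i)_{i<\omega}$. This is a contradiction.

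Hence the sets $Z(\bar b_j)$ cover the realizations of $\operatorname{tp}(u/A)$. By compactness, some formula in that type implies a finite union of them, and so defines a stable set. ∎

## 4. Descent

**Lemma 4.1.** *An invariant measure $\mu$ that is stably dominated over $B$ is generically stable. It also satisfies condition (3) of Theorem A over $B$.*

The first assertion is essentially in [OV]; we include a proof.

*Proof.* Take a model $N\supseteq B$ over which $\mu$ is invariant. For each stable map $h$ over $B$, the measure $h_*\mu$ is definable over $N$ and finitely satisfiable in $N$, by (F2) and (F3).

If $\mu(Y)>0$, then $Y$ contains a set $h^{-1}(Z)$ of positive measure with $Z\subseteq h(X)$. The set $Z$ has a point in $N$, which lifts to a point of $Y$ in $N$. So $\mu$ is finitely satisfiable in $N$.

Next,
$$\mu(\phi(X,c))=\inf_h\,(h_*\mu)\big(h(\phi(X,c))\big)$$
is upper semicontinuous in $\operatorname{tp}(c/N)$. The same holds for $\neg\phi$, so this function is continuous. Thus $\mu$ is definable.

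Finally, the functions $\operatorname{tp}(c/N)\mapsto\mu(\partial_h\phi(X,c))$ are continuous and have pointwise infimum zero. They are downward directed, because $\partial_{(h,h')}Y\subseteq\partial_hY\cap\partial_{h'}Y$. Dini's theorem gives (3). ∎

**Proof of Theorem B.** Since $\mathrm{St}_A=\mathrm{St}_{\operatorname{acl}A}$, we may assume $A=\operatorname{acl}A$. By Lemma 4.1, $\mu$ is generically stable.

Fix $\varepsilon>0$ and a set $Y\subseteq X$ defined over a model $N\supseteq A$. By invariance, $\mu$ is stably dominated over every $A$-conjugate of $B$. So we may assume that $B$ realizes the given invariant extension over $N$. We then obtain an $A$-invariant type $q(y)$, a finite tuple $b\models q|N$, and a stable map $f(\cdot,b)$ over $Ab$ with $\mu(\partial_{f(\cdot,b)}Y)<\varepsilon$.

Put
$$W=\{\operatorname{tp}(a/N):q(y)\vdash a\in\partial_{f(\cdot,y)}Y\}.$$
This set is Borel, since invariant types are Borel definable in NIP. As $\mu$ commutes with $q$,
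$$\mu(W)=\mu(\partial_{f(\cdot,b)}Y)<\varepsilon.$$

Let $F\subseteq S_X(N)$ be the intersection of the clopen sets $[\partial_hY]$, where $h$ ranges over stable maps over $A$. The intersection is directed, so regularity gives $\mu(F)=\inf_h\mu(\partial_hY)$. It suffices to prove $F\subseteq W$.

Suppose $\operatorname{tp}(a/N)\in F$. By compactness there is $a'$ such that $h(a')=h(a)$ for all these $h$, and exactly one of $a,a'$ lies in $Y$. Then $a'\equiv_{\mathrm{St}_A}a$. Proposition 3.2(i) gives $q\vdash f(a',y)=f(a,y)$. Hence $\operatorname{tp}(a/N)\in W$, which proves descent.

*The hypothesis is needed.* Consider $\mathbb R/\mathbb Z$ with its cyclic order and the rational rotations. This structure is definable in $(\mathbb R,+,<,1)$. So it is NIP, and its definable subsets are finite unions of points and arcs.

The standard part of arc length defines a $\emptyset$-invariant measure $\mu$. Arcs are approximated by arcs with endpoints in $b+\mathbb Q$, for any point $b$. So $\mu$ is smooth, hence stably dominated, over $b$.

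Let $h$ be a $\emptyset$-definable map on the circle. All rotations are automorphisms of the standard model, so the fibres of $h$ there are the cosets of a definable subgroup. This subgroup is either finite or the whole circle. If it is finite, then $h$ is injective on an arc and has unstable image. Thus all stable maps over $\emptyset$ are constant, and $\mu$ is not stably dominated over $\emptyset$ or over $\operatorname{acl}(\emptyset)$. ∎

## 5. Metastable theories

We use the definition in [HR]. Let $\Gamma$ be $\emptyset$-definable and stably embedded. Put $\Gamma^{\rm eq}=\operatorname{dcl}(\Gamma)$ and $\Gamma_C(a)=\Gamma^{\rm eq}\cap\operatorname{dcl}(Ca)$.

A type $\operatorname{tp}(a/C)$ is *stably dominated* if
$$\operatorname{tp}(c/\mathrm{St}_C(a))\vdash\operatorname{tp}(c/Ca)$$
whenever $\mathrm{St}_C(a)$ and $\mathrm{St}_C(c)$ are independent over $C$ in the stable structure $\mathrm{St}_C$. The theory is *metastable over $\Gamma$* if:

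* **(O)** No infinite definable subset of $\Gamma^{\rm eq}$ is stable.
* **(E)** Every type over a set $A=\operatorname{acl}A$ has a global $A$-invariant extension.
* **(B)** Every small set is contained in a small set $C$, called a *metastability basis*, such that $\operatorname{tp}(a/C\Gamma_C(a))$ is stably dominated for all $a$.

ACVF is metastable, and spherically complete models are metastability bases [HHM].

Condition (O) gives $\Gamma^{\rm eq}\cap\mathrm{St}_B\subseteq\operatorname{acl}B$. Applying this to codes, we get:
$$\text{every }\mathrm{St}_B\text{-definable subset of }\Gamma^{\rm eq}\text{ is }\operatorname{acl}(B)\text{-definable}.\tag{5.1}$$

**Proposition 5.1.** *Let $C$ be a metastability basis. Every global $C$-invariant type $p$ is implied by its restriction to $\mathrm{St}_C\cup\Gamma$.*

*Proof.* Let $\phi(x,c)\in p$, and take $a\models p|\operatorname{acl}(C)c$. Put
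$$C'=C\Gamma_C(a),\qquad u=\mathrm{St}_C(c),\qquad\delta=\Gamma_C(c).$$
Note that $u$ contains $C$. We first claim that
$$\mathrm{St}_{C'}(c)\subseteq\operatorname{dcl}(u\cup\Gamma)\cap\operatorname{acl}(C'u).\tag{5.2}$$

Let $e\in\mathrm{St}_{C'}(c)$. Write $e=f(c,\gamma)\in\mathrm{St}_{C\gamma}$, with $f$ definable over $C$ and $\gamma$ a finite tuple from $\Gamma_C(a)$. Over $Cc$, the tuple $\gamma$ realizes a $C$-invariant pushforward of $p$. Proposition 3.2(ii) gives $e\in\operatorname{dcl}(u\cup\Gamma)$.

So $e$ lies in the image $I$ of a $u$-definable partial map on some $\Gamma^n$. It also lies in a $C'$-definable stable set $D$. By coding fibres, $I\cap D$ embeds definably in $\Gamma^{\rm eq}$, so it is finite by (O). Hence $e\in\operatorname{acl}(C'u)$, proving (5.2).

Let $u_0$ be a finite tuple from $u$. It lies in a stable set, so $\operatorname{tp}(u_0/\operatorname{acl}C)$ has a global $\operatorname{acl}(C)$-definable extension $t$. By (F2) and (F3), $t$ commutes with $p$, so $u_0\models t|\operatorname{acl}(C)a$. Thus $u$ is independent from $\mathrm{St}_{C'}(a)$ over $C'$. By (5.2), so is $\mathrm{St}_{C'}(c)$.

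We now have
$$\operatorname{tp}(c/u\delta)\vdash\operatorname{tp}(c/u\cup\Gamma)\vdash\operatorname{tp}(c/\mathrm{St}_{C'}(c))\vdash\operatorname{tp}(c/\mathrm{St}_{C'})\vdash\operatorname{tp}(c/Ca).$$
The four steps use, in order, stable embeddedness of $\Gamma$, (5.2), (2.1), and stable domination of $\operatorname{tp}(a/C')$.

By compactness, some $\psi(y)\in\operatorname{tp}(c/u\delta)$ implies $\phi(a,y)$. Consider the formula $\forall y\,(\psi(y)\to\phi(x,y))$. It is over $u\delta\subseteq\operatorname{dcl}(Cc)$ and holds of $a$, so it belongs to $p$. It is definable over $\mathrm{St}_C\cup\Gamma$, and it implies $\phi(x,c)$. ∎

**Proof of Theorem A.** Lemma 4.1 shows that (2) implies (1) and (3). Clearly (3) implies (2).

*$(2)\Rightarrow(4)$.* Let $g:X\to\Gamma^{\rm eq}$ be defined over $B\supseteq A$, and let $Z$ be definable. Approximate $g^{-1}(Z)$ from inside by a $\mathrm{St}_A$-definable set $Y'$. Then $g(Y')\subseteq Z$ is $\operatorname{acl}(B)$-definable by (5.1), and has $g_*\mu$-measure at least $\mu(Y')$. Hence
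$$g_*\mu\text{ is smooth over }\operatorname{acl}B.\tag{5.3}$$

*$(4)\Rightarrow(2)$.* Choose $A\subseteq M\subseteq C\subseteq N$, with $M,N$ models and $C$ a metastability basis. Let $Y\subseteq X$ be definable. We begin by covering the support of $\mu$, as in [OV].

By (F1) and Proposition 5.1, each type in $\operatorname{supp}(\mu)\cap[Y]$ contains a subset of $Y$ definable over $\mathrm{St}_C\cup\Gamma$. By compactness, a finite union $Y'$ of such subsets has $\mu(Y\setminus Y')=0$.

Write $Y'=\theta(X,u,\delta)$, with finite tuples $u\in\mathrm{St}_C$ and $\delta\in\Gamma^n$. Let $g(x)\in\Gamma^{\rm eq}$ be the code of $\theta(x,u,\Gamma^n)$. Then $g$ is $Cu$-definable, and $Y'=g^{-1}(Z)$ for some definable $Z$.

The measure $g_*\mu$ is $Nu$-invariant. By (5.1), tuples in $\Gamma^{\rm eq}$ with the same type over $N$ have the same type over $Nu$. Definable subsets of $\Gamma^{\rm eq}$ are coded in $\Gamma^{\rm eq}$, so $g_*\mu$ is $N$-invariant.

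By (4), $g_*\mu$ is smooth, hence stably dominated over some set. By Theorem B it is stably dominated over $N$. Thus $Z$ is approximated from inside by $\mathrm{St}_N$-definable sets. Their preimages under $g$ are $\mathrm{St}_N$-definable and approximate $Y$.

Since $N$ does not depend on $Y$, the measure $\mu$ is stably dominated over $N$. A second application of Theorem B, using (E), gives (2).

*Distality.* By stable embeddedness, generic stability and smoothness of measures on $\Gamma^{\rm eq}$ mean the same in $T$ as in the induced structure. Pushforwards of generically stable measures are generically stable. So if $\Gamma^{\rm eq}$ is distal, (F5) gives $(1)\Rightarrow(4)$. Otherwise, (F5) gives a generically stable measure on $\Gamma^{\rm eq}$ for which (4) fails with $g$ the identity.

*The last assertion.* Take $M=C=N=A$ above. The proof used (4) only for maps $g=g_u$ with $u$ in an $A$-definable stable set $D$. By elimination of imaginaries in $\Gamma$, and after shrinking $D$, we may assume that $(g_{u'})_{u'\in D}$ is an $A$-definable family of maps to $\Gamma^m$.

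For each $x$, the set $\{g_{u'}(x):u'\in D\}$ is stable, hence finite. Its size is bounded by compactness. Listing it lexicographically gives $A$-definable maps $w_1,\dots,w_d$ with $g(x)\in\{w_1(x),\dots,w_d(x)\}$. Now apply (S). ∎

**Proof of Corollary D.** Let $X$ be the variety. For a countable family $F$ of $M$-definable maps $X\to k$, define on $S_X(M)$
$$d_F(\operatorname{tp}(a/M))=\operatorname{trdeg}(F(a)/k(M))\le n.$$
This function is Borel. By taking a countable union of families, choose $F$ maximizing $\int d_F\,d\mu$. For each $M$-definable $f:X\to k^m$, maximality shows that $f(a)$ is algebraic over $k(M)(F(a))$ almost everywhere.

Partition $S_X(M)$ into countably many Borel sets $S_i$, so that on $S_i$ a fixed tuple $g_i$ from $F$, of length $n_i$, gives a transcendence basis. Let $\lambda$ be the distribution over $M$ of $((g_i(a),w),a)$. Here $\operatorname{tp}(a/M)$ has distribution $\mu$, the index $i$ is that of its piece, and $w\models\eta_{n-n_i}|Ma$. This is well defined because the types $\eta_j$ are definable. Its $z$-marginal is $\eta_n|M$.

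Let $\omega$ be a global extension of $\lambda$ with $z$-marginal $\eta_n$, and let $\mu'$ be its $x$-marginal. Fix $f$ as above and $\varepsilon>0$. By regularity there is an $M$-definable $R\subseteq k^n\times k^m$, with finite fibres over $k^n$, such that $\lambda(R(z,f(x)))>1-\varepsilon$.

A global type on $R$ lying over $\eta_n$ is generic in a component of the Zariski closure of $R$, so it is $M$-invariant. Therefore $f_*\mu'(Z\triangle Z')<\varepsilon$ for any $M$-conjugate definable sets $Z,Z'$. Thus $f_*\mu'$ is $M$-invariant. It agrees with $f_*\mu$ over $M$, so the two are equal by (F2).

Stable sets in ACVF are $k$-internal [HHM, Chapter 7]. Since $M$ is a model, each $M$-definable stable set therefore embeds $M$-definably in some $k^m$. So $\mu'$ and $\mu$ agree over $\mathrm{St}_M$, and Theorem A gives $\mu'=\mu$. ∎

## 6. Radon measures

We now work in ACVF, using quantifier elimination in the language with sorts for the field and for $\Gamma_\infty=\Gamma\cup\{\infty\}$. It gives $\Gamma\cap\operatorname{acl}(\mathbf K)=\mathbb R$. It also shows that every $\mathbf K$-definable subset of $\mathbb A^n$ is a Boolean combination of conditions
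$$v(P)\le v(Q)+r,\qquad P,Q\in K[x],\ r\in\mathbb R.\tag{6.1}$$
A *Radon* measure is a finite Borel measure that is inner regular with respect to compact sets.

### 6.1. Measures over $\mathbf K$

Call a measure $\lambda$ on $X$ over $\mathbf K$ *standard* if, for each $\mathbf K$-definable $g:X\to\Gamma$, the measure $g_*\lambda$ gives mass zero to each nonrealized 1-type over $\mathbb R$. These types are $r^+$, $r^-$ and $\pm\infty$.

For a global measure $\mu$, we have:
$$\mu|\mathbf K\text{ is standard}\iff g_*\mu\text{ is smooth over }\mathbb R\text{ for all }\mathbf K\text{-definable }g:X\to\Gamma_\infty^m.\tag{6.2}$$
Indeed, for a ray with endpoint outside $\mathbb R$, the gap between its inner and outer measures over $\mathbb R$ is the mass of the type of that endpoint. This settles maps to $\Gamma$. For the general case, first separate according to which coordinates equal $\infty$. Definable sets are then Boolean combinations of preimages of rays under integral linear forms.

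The next proof uses a standard part map, as [S3] does for real closed fields.

**Lemma 6.1.** *The formula $\lambda_\nu(Y)=\nu(Y^{\rm an})$ defines a bijection from Radon probability measures on $X^{\rm an}$ to standard measures on $X$ over $\mathbf K$.*

*Proof.* Partition $X$ into finitely many locally closed affine subschemes. Their analytifications partition $X^{\rm an}$ into locally closed subspaces, and being Radon or standard can be checked on each piece. Embedding the pieces in affine space, we may assume $X=\mathbb A^n$. Then $X^{\rm an}$ is the space of semivaluations $K[x]\to\mathbb R\cup\{\infty\}$ extending $v$, with the topology of pointwise convergence.

Each nonrealized type over $\mathbb R$ is the intersection of a decreasing sequence of $\mathbb R$-definable intervals with no common real point. A $\mathbf K$-definable map to $\Gamma$ takes real values on $X^{\rm an}$. Countable additivity of $\nu$ therefore shows that $\lambda_\nu$ is standard.

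The open sets of the form $Y^{\rm an}$ form a basis closed under finite unions. By inner regularity, their measures determine $\nu$ on all open sets, and hence on all Borel sets. This proves injectivity.

Now let $\lambda$ be standard. Let $S^b\subseteq S_n(\mathbf K)$ be the open set of types in which each $v(x_i)$ has a real lower bound. It has full measure. Define $\operatorname{st}:S^b\to X^{\rm an}$ by
$$\operatorname{st}(p)(P)=\sup\{r\in\mathbb R:p\vdash v(P)\ge r\}.$$
Each $\operatorname{st}(p)$ is a semivaluation extending $v$. The conditions $\operatorname{st}(p)(P)>r$ and $\operatorname{st}(p)(P)<r$ define unions of clopen sets, so $\operatorname{st}$ is continuous. Hence $\nu=\operatorname{st}_*\lambda$ is Radon.

A condition (6.1) has the same truth value at $p$ and at $\operatorname{st}(p)$, unless $v(P)$ or $v(Q)$ has the nonrealized type $+\infty$, or $v(P)-v(Q)$ has type $r^+$. These exceptions are $\lambda$-null. Taking Boolean combinations gives $\nu(Y^{\rm an})=\lambda(Y)$ for every $Y$. ∎

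**Proof of Theorem C(a).** If $\mu$ is $\mathbf K$-invariant and generically stable, then $\mu|\mathbf K$ is standard by Theorem A, (5.3) and (6.2). Lemma 6.1 gives existence and uniqueness of $\mu^{\rm an}$. Injectivity follows from (F2). ∎

### 6.2. Tame spherically complete fields

We use three standard facts from valuation theory.

* Tameness and spherical completeness pass to finite extensions.
* If $L$ is tame and $L'/L$ is finite Galois, some $\alpha\in\mathcal O_{L'}$ has trace $1$. This holds because the degree over the inertia field is invertible in $\mathcal O_L$, and the residue trace is surjective.
* If $L$ is spherically complete, every finite-dimensional $L$-subspace of a valued extension has a *separated* basis $(c_i)$. This means that $v(\sum t_ic_i)=\min_i v(t_ic_i)$ for all $t_i\in L$. See [HHM, Chapter 12]; the trivially valued case is elementary.

Write $\operatorname{rv}(t)=t(1+\mathfrak m)$ for the leading term of $t\neq0$.

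**Proposition 6.2.** *Let $K$ be tame and spherically complete, and let $\mu$ be any $\mathbf K$-invariant measure on $\mathbb A^n$. For every nonzero $P\in\mathbb U[x]$ and $\varepsilon>0$, there are finitely many $P_i\in\bar K[x]$ and $\delta_i\in\Gamma$ such that*
$$v(P(x))=\min_i\big(\delta_i+v(P_i(x))\big)$$
*outside a set of measure less than $\varepsilon$.*

*Proof.* Let $N$ be the number of nonzero coefficients of $P$. Let $\Delta\le\Gamma$ be a small subgroup containing $\mathbb R$ and the value group of the field these coefficients generate over $\bar K$. Put $G=\operatorname{Aut}(\mathbb U/K\cup\Delta)$.

Since $K$ is henselian, quantifier elimination shows that $G$ maps onto $\operatorname{Gal}(\bar K/K)$. So for each subgroup $H\le G$ of finite index, the fixed field $K_H=\bar K^H$ is finite over $K$.

*Step 1. If $\operatorname{rv}(t)$ is fixed by $H$, then $\operatorname{rv}(t)\in\operatorname{rv}(K_H^\times)$.*

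Suppose first that $\operatorname{rv}(t)\notin\operatorname{rv}(\bar K^\times)$. Then $v(t-s)=\min(v(t),v(s))$ for all $s\in\bar K$. The same holds for $\zeta t$ whenever $\zeta\in\bar K$ and $v(\zeta)=0$. So $\zeta t\equiv_{K\Delta}t$. The residue field of $\bar K$ is infinite, so $\operatorname{rv}(t)$ has an infinite $G$-orbit. This is impossible, as $H$ has finite index.

We may therefore take $t$ in a finite Galois extension $L$ of $K_H$. The group $H$ maps onto $\operatorname{Gal}(L/K_H)$. Choose $\alpha\in\mathcal O_L$ of trace $1$. Then
$$\operatorname{Tr}(\alpha t)-t=\sum_\sigma\sigma(\alpha)(\sigma t-t)$$
has valuation greater than $v(t)$. Hence $\operatorname{rv}(t)=\operatorname{rv}(\operatorname{Tr}(\alpha t))$, proving Step 1.

Now take a separated basis $c_1,\dots,c_r$ of the $K_H$-span of the coefficients of $P$. Then $r\le N$, and $P=\sum_ic_iP_i$ with $P_i\in K_H[x]$. Since $v(c_i)\in\Delta$, each $\sigma c_i/c_i$ with $\sigma\in H$ is a unit.

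*Step 2. There are $\sigma_1,\dots,\sigma_r\in H$ with $(\sigma_jc_i/c_i)_{j,i}\in\mathrm{GL}_r(\mathcal O)$.*

We use Artin's minimal relation argument. If the claim fails, the residues of the vectors $(\sigma c_i/c_i)_i$, for $\sigma\in H$, lie in a hyperplane. So there are a nonempty set $I$ of indices and elements $t_i$ with $v(t_i)=-v(c_i)$ such that
$$v\Big(\sum_{i\in I}t_i\,\sigma c_i\Big)>0\quad\text{for all }\sigma\in H.\tag{6.3}$$
Take $I$ minimal, and assume $1\in I$.

For $\tau\in H$, the coefficients $\tau t_i$ also satisfy (6.3). So do the coefficients $s_i=\tau t_i-(\tau t_1/t_1)t_i$. Since $s_1=0$, minimality forces $v(s_i)>-v(c_i)$ for every $i\in I$. Thus $H$ fixes each $\operatorname{rv}(t_i/t_1)$.

By Step 1, $\operatorname{rv}(t_i/t_1)=\operatorname{rv}(\kappa_i)$ for some $\kappa_i\in K_H^\times$. Taking $\sigma=1$ in (6.3) now gives
$$v\Big(\sum_{i\in I}\kappa_ic_i\Big)>-v(t_1)=\min_{i\in I}v(\kappa_ic_i).$$
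This contradicts separatedness and proves Step 2.

Define
$$m_H(x)=\min_i\big(v(c_i)+v(P_i(x))\big),\qquad E_H=\{x:v(P(x))>m_H(x)\}.$$
For $\sigma\in H$ we have $\sigma P=\sum_i(\sigma c_i/c_i)\,c_iP_i$, so $v(\sigma P)\ge m_H$. A matrix in $\mathrm{GL}_r(\mathcal O)$ preserves the minimum valuation of the coordinates of a vector. So Step 2 gives, pointwise,
$$m_H=\min_{j\le r}v(\sigma_jP)=\min_{\sigma\in H}v(\sigma P).$$
In particular, $m_H$ does not depend on the basis, and
$$\bigcap_{j\le r}\sigma_jE_H=\emptyset,\qquad E_{H'}\subseteq E_H\ \text{ for }H'\le H\text{ of finite index}.\tag{6.4}$$

*Step 3. The set $E_H$ has finitely many $H$-conjugates modulo $\mu$-null sets.*

The set $E_H$ does not change if the $c_i$ are multiplied by elements of $1+\mathfrak m$. So it is definable over $K_H$ and $\rho=(\operatorname{rv}c_i)_i$.

The tuple $\rho$ lies in a $\Delta$-definable set that is in definable bijection with $(k^\times)^r$, and so has finite Morley rank. Therefore $\operatorname{tp}(\rho/K\Delta)$ has finitely many extensions to $\operatorname{acl}(K\Delta)$. Hence the $H$-conjugates of $\rho$ realize finitely many types over $\operatorname{acl}(\mathbf K)$. By (E) and (F1), conjugates with the same such type give sets that agree modulo a null set. This proves Step 3.

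*Step 4: decay.* Let $H'\le H$ be the stabilizer of $E_H$ modulo null sets. It has finite index by Step 3. By (6.4) for $H'$, there are at most $N$ elements $\sigma'_j\in H'$ with $\bigcap_j\sigma'_jE_{H'}=\emptyset$. Using invariance of $\mu$,
$$\mu(E_H)\le\sum_j\mu(E_H\setminus\sigma'_jE_{H'})\le N\big(\mu(E_H)-\mu(E_{H'})\big).$$
Thus $\mu(E_{H'})\le(1-1/N)\,\mu(E_H)$. Starting from $G$ and iterating, we reach $H$ with $\mu(E_H)<\varepsilon$. Outside $E_H$ we have $v(P)=m_H$, as required. ∎

**Proof of Theorem C(b).** The restrictions to $\mathbf K$ of global $\mathbf K$-invariant measures on $X$ form a compact convex set. By (E), no type over $\mathbf K$ forks over $\mathbf K$. So by (F4) this set contains every type, and hence every measure over $\mathbf K$.

Given a Radon probability measure $\nu$, choose a $\mathbf K$-invariant extension $\mu$ of $\lambda_\nu$. We verify condition (4) of Theorem A. By (S), we may work on affine pieces and assume $X=\mathbb A^n$. By elimination of imaginaries in $\Gamma$, it suffices to treat definable maps $g:X\to\Gamma^m$.

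By quantifier elimination, $g$ is a definable function of the valuations of finitely many polynomials over $\mathbb U$. Apply Proposition 6.2 to each of them. Outside a set of measure less than any prescribed $\varepsilon$, we get $g=g'\circ w$, where $g'$ is definable and
$$w=(v(Q_1),\dots,v(Q_l)),\qquad Q_i\in\bar K[x].$$

The map $w$ has finitely many conjugates over $K$. Listing their values at $x$ lexicographically gives $K$-definable maps $w_1,\dots,w_d$ with $w(x)\in\{w_1(x),\dots,w_d(x)\}$. Each $(w_j)_*\mu$ is smooth, by Lemma 6.1 and (6.2). By (S), so is $(g'\circ w)_*\mu$.

Hence $g_*\mu$ is a uniform limit of smooth measures, and is smooth. By Theorem A, $\mu$ is generically stable. By construction, $\mu^{\rm an}=\nu$. ∎

### 6.3. Sharpness

**Lemma 6.3.** *Let $B_j=\{x:v(x-a_j)\ge r_j\}$ be a decreasing sequence of $\mathbf K$-definable balls, with $a_j\in\bar K$ and real radii $r_1<r_2<\cdots$. If $\bigcap_jB_j$ contains no point of $\bar K$, then $\mu\mapsto\mu^{\rm an}$ is not surjective for $\mathbb A^1$.*

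*Proof.* For $c\in\bigcap_jB_j$ and $s\in\bar K$, we have $v(c-s)=v(a_j-s)$ for all large $j$. So all such $c$ have the same type over $\bar K\cup\Gamma$. Their type $\xi$ over $\mathbf K$ is a point of $(\mathbb A^1)^{\rm an}$.

Suppose $\mu^{\rm an}=\delta_\xi$, and fix such a $c$. Since $\mu$ is definable, the set
$$\{\gamma\in\Gamma:\mu(v(x-c)\ge\gamma)=1\}$$
is type-definable. It contains every $r_j$, so it contains some $\gamma$ greater than all $r_j$.

By saturation, choose $c'\in\bigcap_jB_j$ with $v(c-c')<\gamma$. Then $c'\gamma\equiv_{\mathbf K}c\gamma$. By invariance, the disjoint closed balls of radius $\gamma$ around $c$ and $c'$ both have measure $1$. This is a contradiction. ∎

**Proof of Theorem C(c).** Suppose $K$ is tame but not spherically complete. Choose a decreasing sequence of balls $B_j$, with centres $a_j\in K$ and strictly increasing radii $r_j$, that has no common point in $K$.

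If $t\in\bar K$ lay in every $B_j$, take a finite Galois extension containing $t$ and an integral element $\alpha$ of trace $1$ in it. Then
$$v(\operatorname{Tr}(\alpha t)-a_j)=v(\operatorname{Tr}(\alpha(t-a_j)))\ge r_j$$
for all $j$. So $\operatorname{Tr}(\alpha t)\in K$ would be a common point. Hence Lemma 6.3 applies.

Now suppose $K$ is discretely valued with residue characteristic $p>0$. Let $\varpi$ be a uniformizer, and normalize $v(\varpi)=1$. We use a sparse version of the classical series $\sum\varpi^{-1/p^n}$. Choose compatible roots $\theta_j=\varpi^{-1/p^{j^2}}$, and put
$$a_j=\theta_1+\dots+\theta_j,\qquad r_j=v(\theta_{j+1})=-p^{-(j+1)^2}.$$
The corresponding balls $B_j$ decrease.

If $\zeta\neq1$ and $\zeta^{p^n}=1$, then
$$v(\zeta-1)\ge \frac{v(p)}{p^{n-1}(p-1)}>p^{-n}.$$
So $v(\sigma\theta_j-\theta_j)>0$ for every automorphism $\sigma$ over $K$. Since $r_j<0$, each $B_j$ is $\mathbf K$-definable.

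If $t\in\bar K$ lay in every $B_j$, then $v(t-a_j)=r_j$ for all $j$. Hence $[K(t,\theta_j):K]\ge p^{(j+1)^2}$. It follows that $[K(t):K]\ge p^{2j+1}$ for every $j$, which is impossible. So Lemma 6.3 applies again. ∎
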